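\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks]{hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\d{{\rm d}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[A short proof of the fractionally modulated discrete Carleson theorem]{A short proof of the fractionally modulated discrete Carleson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daskalakis and Fragkos proved that the discrete Carleson operators with phases $\lambda\lfloor |n|^c\rfloor$ and $\lambda\,\mathsf{sign}(n)\lfloor |n|^c\rfloor$, $c\in(1,2)$, are bounded on $\ell^p(\Z)$ for all $p\in(1,\infty)$. We derive this theorem from one $TT^*$ estimate on the integers and one pointwise inequality. The proof needs no circle method, Sobolev embedding, sampling principle or continuous Carleson-type theorem, and it gives a better dependence on $c$. The same estimate yields a short proof of their pointwise ergodic theorem along $(n,\lfloor n^c\rfloor)$.
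\end{abstract}

\section{Introduction}

This note gives new proofs of the two theorems of Daskalakis and Fragkos \cite{DF}. The first one concerns the following operators, where $e(t)=e^{2\pi it}$.

\begin{definition}
Let $c\in(1,2)$ and $p\in(1,\infty)$. For $f\in\ell^p(\Z)$ set
\begin{align*}
\mathcal C_cf(x)&\coloneqq\sup_{\lambda\in[-1/2,1/2)}\bigg|\sum_{n\ne0}f(x-n)\frac{e(\lambda\lfloor|n|^c\rfloor)}{n}\bigg|,\\
\mathcal C_c^{\mathsf{sgn}}f(x)&\coloneqq\sup_{\lambda\in[-1/2,1/2)}\bigg|\sum_{n\ne0}f(x-n)\frac{e(\lambda\,\mathsf{sign}(n)\lfloor|n|^c\rfloor)}{n}\bigg|.
\end{align*}
Both series converge absolutely by H\"older's inequality.
\end{definition}

\begin{theorem}\label{main}
Let $c\in(1,2)$ and $p\in(1,\infty)$. There is a constant $C_{c,p}$ such that all $f\in\ell^p(\Z)$ satisfy
\[
\|\mathcal C_cf\|_{\ell^p(\Z)}\le C_{c,p}\|f\|_{\ell^p(\Z)},\qquad
\|\mathcal C^{\mathsf{sgn}}_cf\|_{\ell^p(\Z)}\le C_{c,p}\|f\|_{\ell^p(\Z)}.
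\]
\end{theorem}

On the real line, the operator with phase $\lambda t^2$ was treated by Stein \cite{St}. Stein and Wainger \cite{SW01} handled all polynomial phases without a linear term, and Guo \cite{Guo} handled fractional monomials. On the integers, polynomial phases bring in the arithmetic of Gauss sums. After a partial result of Krause and Lacey \cite{KL}, they were treated with the circle method by Krause and Roos \cite{KR1,KR2} and by Krause \cite{Kr}.

The only earlier proof of Theorem~\ref{main} that we know of is the one in \cite{DF}, which also follows the circle method. It approximates the multipliers by oscillatory integrals, discards most modulations by a discrete $TT^*$ argument, and controls the approximation error by Sobolev embedding. The main term is then transferred to $\R$, where Guo's theorem and a second $TT^*$ argument are applied. We show that one discrete $TT^*$ estimate can replace all of these steps.

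That estimate contains a bound for exponential sums, and so it also leads to the second theorem of \cite{DF}.

\begin{theorem}\label{pet}
Let $c\in(1,2)$, and let $T,S$ be commuting invertible measure-preserving transformations of a $\sigma$-finite measure space $(X,\mu)$. If $p\in(1,\infty)$ and $f\in L^p(\mu)$, then the averages
\[
A_Kf(x)\coloneqq\frac1K\sum_{n=1}^Kf(T^nS^{\lfloor n^c\rfloor}x)
\]
converge for $\mu$-almost every $x$ as $K\to\infty$.
\end{theorem}

This belongs to the line of work started by Bourgain \cite{Bo}. See \cite{BKQW} for sequences such as $\lfloor n^c\rfloor$, and \cite{OK} for curves all of whose coordinates are non-polynomial.

\subsection{Strategy of the proofs}
For $t$ of size $N$, the second derivative of $\lambda t^c$ has size $\kappa=|\lambda|N^{c-2}$. Van der Corput's test gives cancellation when $\kappa$ lies well inside $(N^{-2},1)$. We therefore consider the maximal function over \emph{all} scales $N$ and \emph{all} real $\lambda$ with
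\begin{equation}\label{window}
RN^{-2}\le|\lambda|N^{c-2}\le R^{-1},
\end{equation}
and show that its $\ell^2$ norm decays like a power of $R$. The proof is short because \eqref{window} is inherited in the $TT^*$ argument. Given two pairs $(N,\lambda)$, the larger of the two values of $\kappa$ satisfies \eqref{window} at the smaller of the two scales. We never have to compare the two scales or separate cases according to the ratio of the modulations.

Removing the floor replaces $\lambda$ by integer translates of $\lambda$. Since $c<2$, these stay in the window \eqref{window}. The error is majorized by a Fej\'er kernel, so it is controlled by the same maximal function applied to $|f|$. What remains of the Carleson operators is a truncated Hilbert transform and a Hardy--Littlewood average.

The ingredients have clear precedents. The decomposition according to the size of $|\lambda|N^c$, and the domination of the $TT^*$ kernel by two averaging kernels, are due to Stein and Wainger \cite{SW01}; see also \cite{Guo}. Discrete $TT^*$ arguments are used to discard modulations in \cite{Kr18,KR1}. The closest antecedent is \cite[Section~5]{DF}, where floor removal, $TT^*$ and the second derivative test are combined at a single scale. Our floor-removal lemma is a variant of a classical Fourier expansion, with a majorant of the kind found in \cite{Va}. The new points are the formulation and proof of Proposition~\ref{smooth} across all scales, and the pointwise inequality \eqref{pointwise}. No result of \cite{DF} is used.

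Section~\ref{s2} contains the $TT^*$ estimate, Section~\ref{s3} removes the floor, and Section~\ref{s4} finishes the proof of Theorem~\ref{main}. Section~\ref{s5}, which is not needed for Theorem~\ref{main}, proves Theorem~\ref{pet}.

\subsection{Remarks on the constants}
The bound recorded in \cite{DF} is $C_{c,2}\lesssim(c-1)^{-1/2}(2-c)^{-13/4}$. Our argument gives, for every $p\in(1,\infty)$,
\begin{equation}\label{constant}
C_{c,p}\lesssim_p\frac1{2-c}\,\log\frac1{(c-1)(2-c)},
\end{equation}
which is smaller at both endpoints. It does not settle the question, raised in \cite{DF}, of whether the constant can be taken independent of $c$.

\subsection{Notation}
Constants implied by $\lesssim$ are absolute unless a subscript indicates otherwise. We fix $c\in(1,2)$ and put
\[
B\coloneqq\frac1{(c-1)(2-c)}\ge4,\qquad\delta\coloneqq\frac{2-c}{80},\qquad\D\coloneqq\{1,2,4,8,\dots\}.
\]
A \emph{block} is a pair $(N,I)$, where $N\in\D$ and $I\subseteq[N,2N)$ is an interval. A sum over an interval runs over the integers in it, and $\|t\|$ is the distance from $t$ to $\Z$. We use the classical fact (see for example \cite{HMW}) that the operators
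\[
\mathcal Mf(x)\coloneqq\sup_{r\ge0}\frac1{2r+1}\sum_{|n|\le r}|f(x-n)|,\qquad
\mathcal H^*f(x)\coloneqq\sup_{r\ge1}\bigg|\sum_{0<|n|\le r}\frac{f(x-n)}n\bigg|
\]
are bounded on $\ell^p(\Z)$ for $p\in(1,\infty)$.

\section{A $TT^*$ Estimate Across All Scales}\label{s2}

The only exponential sum estimate we quote is van der Corput's second derivative test \cite[Corollary~8.13]{IK}. Let $J$ be an interval of length at most $N$, where $N\ge1$, and let $\phi\in C^2(J)$ be real with $0<\alpha\le|\phi''|\le\beta$. Then
\begin{equation}\label{vdc}
\Big|\sum_{n\in J}e(\phi(n))\Big|\lesssim(\beta N+1)\,\alpha^{-1/2}.
\end{equation}
The right side is at least $2$, so the endpoints of $J$ do not matter.

For $R\ge1$ define
\[
\mathcal S_Rf(x)\coloneqq\sup\frac1N\Big|\sum_{n\in I}f(x-n)e(\lambda n^c)\Big|,
\]
where the supremum is over all blocks $(N,I)$ and all $\lambda\in\R$ that satisfy \eqref{window}. Note that \eqref{window} forces $N\ge R$ and $\lambda\neq0$.

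\begin{proposition}\label{smooth}
For every $R\ge1$ we have $\|\mathcal S_Rf\|_{\ell^2}\lesssim B^{1/2}R^{-1/8}\|f\|_{\ell^2}$.
\end{proposition}

\begin{proof}
Let $E\subset\Z$ be finite. For each $x\in E$ choose a block $(N_x,I_x)$ and a number $\lambda_x$ satisfying \eqref{window}. It suffices to prove the stated bound, uniformly in these choices, for the linear operator $U\colon\ell^2(\Z)\to\ell^2(E)$ given by
\[
Uf(x)\coloneqq\frac1{N_x}\sum_{n\in I_x}f(x-n)e(\lambda_xn^c).
\]
For $x,y\in E$ write $h=x-y$, $N_-=\min\{N_x,N_y\}$ and $N_+=\max\{N_x,N_y\}$. The kernel of $UU^*$ is
\[
\mathcal K(x,y)=\frac1{N_-N_+}\sum_{n\in J}e(\phi(n)),\qquad\phi(t)\coloneqq\lambda_x(t+h)^c-\lambda_yt^c,\qquad J\coloneqq I_y\cap(I_x-h).
\]
The interval $J$ has length at most $N_-$, contains at most $N_-$ integers, and is empty if $|h|>2N_+$. In particular $|\mathcal K(x,y)|\le1/N_+$. We claim that
\begin{equation}\label{claim}
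\Big|\sum_{n\in J}e(\phi(n))\Big|\lesssim BR^{-1/4}N_-\qquad\text{whenever }|h|\ge R^{-1/4}N_+.
\end{equation}

Since $|\mathcal K|$ is symmetric, we may assume that $\kappa\coloneqq|\lambda_y|N_y^{c-2}\ge|\lambda_x|N_x^{c-2}$. Applying \eqref{window} at both $x$ and $y$ gives
\begin{equation}\label{kappa}
RN_-^{-2}\le\kappa\le R^{-1}.
\end{equation}
For $t\in J$ we have $t\in[N_y,2N_y)$ and $t+h\in[N_x,2N_x)$, so $|\phi''(t)|\le4\kappa$. Moreover,
\[
\phi''(t)=c(c-1)\lambda_yt^{c-2}\big(g(t)-1\big),\qquad g(t)\coloneqq\frac{\lambda_x}{\lambda_y}\Big(\frac{t+h}t\Big)^{c-2},\qquad\frac{g'(t)}{g(t)}=\frac{(2-c)h}{t(t+h)}.
\]
Thus $g$ is monotone on $J$, and $J_0\coloneqq\{t\in J:|g(t)-1|\le\frac12R^{-1/2}\}$ is an interval. On $J_0$ we have $g\ge1/2$, and hence
\[
|g'|\ge\frac{(2-c)|h|}{8N_-N_+}\ge\frac{2-c}{8R^{1/4}N_-}.
\]
As $g$ varies by at most $R^{-1/2}$ on $J_0$, the length of $J_0$ is at most $8BR^{-1/4}N_-$. Since $N_-\ge R$, it contains $\lesssim BR^{-1/4}N_-$ integers.

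The set $J\setminus J_0$ consists of at most two intervals, on which $\frac14(c-1)\kappa R^{-1/2}\le|\phi''|\le4\kappa$. By \eqref{vdc} and \eqref{kappa}, each of them contributes
\[
\lesssim(c-1)^{-1/2}R^{1/4}\big(\kappa^{1/2}N_-+\kappa^{-1/2}\big)\le2BR^{-1/4}N_-.
\]
This proves \eqref{claim}.

It follows that $|\mathcal K(x,y)|\lesssim k_{N_+}(h)\le k_{N_x}(x-y)+k_{N_y}(x-y)$, where
\[
k_N(h)\coloneqq\frac1N\Big(BR^{-1/4}\one_{|h|\le2N}+\one_{|h|\le R^{-1/4}N}\Big).
\]
For $N\ge R$ we have $k_N*|u|\lesssim BR^{-1/4}\mathcal Mu$. So for $u$ supported in $E$, by symmetry in $x$ and $y$,
\[
\|U^*u\|_{\ell^2}^2\le\sum_{x,y\in E}|\mathcal K(x,y)||u(x)||u(y)|\lesssim BR^{-1/4}\sum_{x\in E}|u(x)|\,\mathcal Mu(x)\lesssim BR^{-1/4}\|u\|_{\ell^2}^2.\qedhere
\]
\end{proof}

\section{Removing the Floor Function}\label{s3}

We first approximate $e(\lambda\lfloor t\rfloor)$ by exponentials, with an error that is itself a sum of exponentials.

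\begin{lemma}\label{floor}
Let $|\lambda|\le1/2$ and $R\in\N$. There are numbers $\gamma_m$ with $\sum_{|m|\le R^2}|\gamma_m|\lesssim\log(2R)$ such that for all $t\in\R$
\[
\Big|e(\lambda\lfloor t\rfloor)-\sum_{|m|\le R^2}\gamma_me((\lambda+m)t)\Big|\lesssim\frac1R+\Big|\frac1R\sum_{k=1}^Re(kt)\Big|^2.
\]
\end{lemma}

\begin{proof}
Let $G(t)\coloneqq\int_0^1e\big(\lambda\lfloor t+\frac s{2R}\rfloor\big)\,\d s$. If $\|t\|>\frac1{2R}$, then $G(t)=e(\lambda\lfloor t\rfloor)$. If $\|t\|\le\frac1{2R}$, then $|\frac1R\sum_{k=1}^Re(kt)|\ge2/\pi$. Hence the last term in the statement accounts for replacing $e(\lambda\lfloor t\rfloor)$ by $G(t)$.

The function $G(t)e(-\lambda t)$ is continuous and $1$-periodic. Substituting $u=t+\frac s{2R}$ shows that its Fourier coefficients are
\[
\gamma_m=\int_0^1e(-(\lambda+m)u)\,\d u\int_0^1e\Big(\frac{(\lambda+m)s}{2R}\Big)\,\d s.
\]
Since $|\lambda+m|\ge|m|/2$, we have $|\gamma_0|\le1$ and $|\gamma_m|\le\min\{|m|^{-1},Rm^{-2}\}$ for $m\ne0$. Therefore $G(t)=\sum_{m\in\Z}\gamma_me((\lambda+m)t)$ for every $t$, the terms with $|m|>R^2$ contribute at most $2/R$, and the remaining coefficients obey the stated bound.
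\end{proof}

For $L\ge1$ define
\[
\mathcal T_Lf(x)\coloneqq\sup\frac1N\Big|\sum_{n\in I}f(x-n)e(\lambda\lfloor n^c\rfloor)\Big|,
\]
where the supremum is over all blocks $(N,I)$ and all $|\lambda|\le1/2$ with $|\lambda|N^c\ge L$. Clearly $\mathcal T_Lf\lesssim\mathcal Mf$.

\begin{proposition}\label{key}
For every $L\ge1$ we have $\|\mathcal T_Lf\|_{\ell^2}\lesssim B^{1/2}L^{-\delta}\|f\|_{\ell^2}$.
\end{proposition}

\begin{proof}
Put $R\coloneqq\lfloor L^{(2-c)/8}\rfloor$, so that $R^{-1/10}\lesssim L^{-\delta}$. If $R=1$, the bound $\mathcal T_Lf\lesssim\mathcal Mf$ suffices. Assume $R\ge2$. We show that
\begin{equation}\label{pointwise}
\mathcal T_Lf\lesssim\log(2R)\,\mathcal S_Rf+\mathcal S_R(|f|)+R^{-1}\mathcal Mf.
\end{equation}
This is enough by Proposition~\ref{smooth}, because $\log(2R)R^{-1/8}\lesssim R^{-1/10}$.

Let $(N,I)$ and $\lambda$ be as in the definition of $\mathcal T_L$. Then $N^2\ge N^c\ge L$, so $N^{2-c}\ge R^4$. Every real $\omega$ with $|\lambda|\le|\omega|\le R^3$ therefore satisfies
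\[
RN^{-2}\le LN^{-2}\le|\omega|N^{c-2}\le R^{-1},
\]
which is \eqref{window}. This applies to $\omega=\lambda+m$ with $|m|\le R^2$, since $|\lambda|\le1/2$. It also applies to the integers $\omega$ with $1\le|\omega|\le R$.

Now apply Lemma~\ref{floor} with $t=n^c$, multiply by $f(x-n)/N$, and sum over $n\in I$. The main terms contribute $\lesssim\log(2R)\mathcal S_Rf(x)$. The error is at most a constant times
\[
\frac1R\mathcal Mf(x)+\frac1{R^2}\sum_{k,k'=1}^R\frac1N\sum_{n\in I}|f(x-n)|\,e\big((k-k')n^c\big).
\]
The terms with $k=k'$ contribute $\lesssim R^{-1}\mathcal Mf(x)$, and those with $k\ne k'$ contribute at most $\mathcal S_R(|f|)(x)$. This proves \eqref{pointwise}.
\end{proof}

\section{Concluding the Proof of Theorem~\ref{main}}\label{s4}

\begin{proof}[Proof of Theorem~\ref{main} and of \eqref{constant}]
Let $a(n)$ be either $\lfloor|n|^c\rfloor$ or $\mathsf{sign}(n)\lfloor|n|^c\rfloor$, and consider the series $\sum_{n\ne0}f(x-n)e(\lambda a(n))/n$. For $\lambda=0$ it is bounded by $\mathcal H^*f(x)$. For $0<|\lambda|\le1/2$, let $N_0$ be the least element of $\D$ with $|\lambda|N_0^c\ge1$. Then $N_0\ge2$, and minimality gives $|\lambda|N_0^c<4$.

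For $0<|n|<N_0$ we have
\[
\Big|\frac{e(\lambda a(n))-1}n\Big|\le2\pi|\lambda||n|^{c-1}\le\frac{8\pi}{N_0},
\]
so these $n$ contribute $\lesssim\mathcal H^*f(x)+\mathcal Mf(x)$.

Next let $N=2^jN_0$ with $j\ge0$, so that $|\lambda|N^c\ge2^j$. By summation by parts, the terms with $N\le n<2N$ contribute at most $\mathcal T_{2^j}f(x)$. In the same way, the terms with $N\le-n<2N$ contribute at most $\mathcal T_{2^j}\tilde f(-x)$, where $\tilde f(z)\coloneqq f(-z)$. For the odd phase we use $-\lambda$ in place of $\lambda$ here. Altogether,
\begin{equation}\label{final}
\mathcal C_cf(x)+\mathcal C_c^{\mathsf{sgn}}f(x)\lesssim\mathcal H^*f(x)+\mathcal Mf(x)+\sum_{j\ge0}\big(\mathcal T_{2^j}f(x)+\mathcal T_{2^j}\tilde f(-x)\big).
\end{equation}

The sublinear operators $\mathcal T_L$ are dominated by $\mathcal M$, so they are bounded on every $\ell^q$, $q\in(1,\infty)$, uniformly in $L$ and $c$. Marcinkiewicz interpolation with Proposition~\ref{key} gives $\vartheta=\vartheta(p)\in(0,1]$ such that
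\[
\|\mathcal T_{2^j}f\|_{\ell^p}\lesssim_p\min\{1,B^{1/2}2^{-\delta j}\}^\vartheta\,\|f\|_{\ell^p}.
\]
The minimum equals $1$ for $O(\delta^{-1}\log B)$ values of $j$. The other values form a geometric series with sum $O_p(\delta^{-1})$. Taking $\ell^p$ norms in \eqref{final} proves the theorem with $C_{c,p}\lesssim_p\delta^{-1}\log B$, which is \eqref{constant}.
\end{proof}

\section{The Pointwise Ergodic Theorem}\label{s5}

In this section implied constants may depend on $c$ and $p$. For every block $(N,I)$, every $\xi\in\R$ and every $0<|\lambda|\le1/2$ we have
\begin{equation}\label{expsum}
\frac1N\Big|\sum_{n\in I}e(\xi n+\lambda\lfloor n^c\rfloor)\Big|\lesssim(|\lambda|N^c)^{-\delta}.
\end{equation}
This is trivial if $L\coloneqq|\lambda|N^c<1$. Otherwise, the supremum in $\xi$ of the left side is the $\ell^2$ norm of a convolution operator dominated by $\mathcal T_L$, and Proposition~\ref{key} applies.

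Besides Birkhoff's theorem and Calder\'on's transference principle \cite{Ca}, we use the classical maximal theorem along homogeneous curves \cite{SW78}. It states that
\[
\mathcal NF(u,v)\coloneqq\sup_{r>0}\frac1r\int_0^r|F(u-t,v-t^c)|\,\d t
\]
is bounded on $L^p(\R^2)$ for $p\in(1,\infty)$.

\begin{proposition}\label{maximal}
In the setting of Theorem~\ref{pet}, we have $\|\sup_K|A_Kf|\|_{L^p(\mu)}\lesssim\|f\|_{L^p(\mu)}$.
\end{proposition}

\begin{proof}
For $N\in\D$ let $\nu_N$ be the uniform probability measure on $\{(n,\lfloor n^c\rfloor):N\le n<2N\}$. By transference and a dyadic decomposition, it suffices to bound $\sup_{N\in\D}\nu_N*f$ in $\ell^p(\Z^2)$ for $f\ge0$.

Put $Q\coloneqq\lfloor N^{c-1}\rfloor$, and let $\sigma_N$ be the uniform probability measure on $\{0\}\times\{0,\dots,Q-1\}$. Then $|1-\widehat{\sigma_N}(\xi,\lambda)|\lesssim(|\lambda|N^{c-1})^\delta$, so \eqref{expsum} gives $|\widehat{\nu_N}(1-\widehat{\sigma_N})|\lesssim N^{-\delta}$. By interpolation with the trivial $\ell^1$ and $\ell^\infty$ bounds, the $\ell^p$ norms of convolution with $\nu_N-\nu_N*\sigma_N$ are summable over $N\in\D$. It remains to bound $\sup_N\nu_N*\sigma_N*f$.

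Let $F\coloneqq\sum_{z\in\Z^2}f(z)\one_{z+[-2,2]^2}$, so that $\|F\|_{L^p(\R^2)}\lesssim\|f\|_{\ell^p(\Z^2)}$. For integers $N\le n<2N$ and $0\le q<Q$, consider the intervals
\[
E_{n,q}\coloneqq\{t>0:n^c+q\le t^c<n^c+q+1\}.
\]
Since $(n+1)^c-n^c\ge Q$, we have $E_{n,q}\subseteq[n,n+1)$. These intervals are pairwise disjoint, and each has length at least $1/(c(2N)^{c-1})\ge1/(8Q)$. If $(x,y)\in\Z^2$, $(u,v)\in(x,y)+[0,1)^2$ and $t\in E_{n,q}$, then $f(x-n,y-\lfloor n^c\rfloor-q)\le F(u-t,v-t^c)$. Hence
\[
\nu_N*\sigma_N*f(x,y)\le\frac8N\int_N^{2N}F(u-t,v-t^c)\,\d t\le16\,\mathcal NF(u,v),
\]
and the $L^p$ bound for $\mathcal N$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pet}]
The rest is a standard dense class argument. By Proposition~\ref{maximal}, the functions for which the averages converge almost everywhere form a closed subspace of each $L^p(\mu)$. Since $L^2\cap L^p$ is dense in $L^p$, it suffices to treat a dense subset of $L^2(\mu)$.

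Apply the spectral theorem to the commuting unitary operators induced by $T$ and $S$, with spectral parameters $(\xi,\lambda)\in[-1/2,1/2)^2$. The sums $f_0+g$, where $f_0$ is $S$-invariant and $g$ has spectrum in $\{|\lambda|\ge\varepsilon\}$ for some $\varepsilon>0$, are dense in $L^2(\mu)$. The averages $A_Kf_0$ are Birkhoff averages for $T$, so they converge almost everywhere.

For $g$, summing \eqref{expsum} over dyadic blocks gives $\|A_Kg\|_{L^2}\lesssim_\varepsilon K^{-\delta}\|g\|_{L^2}$. Let $K_j\coloneqq j^{\lceil1/\delta\rceil}$. For $K_j\le K\le K_{j+1}$ we have
\[
|A_Kg|\le G_j\coloneqq|A_{K_j}g|+\frac1{K_j}\sum_{K_j<n\le K_{j+1}}\big|g\circ T^nS^{\lfloor n^c\rfloor}\big|,
\]
and $\|G_j\|_{L^2}\lesssim_\varepsilon j^{-1}\|g\|_{L^2}$. Thus $\sum_jG_j^2<\infty$ almost everywhere, and so $A_Kg\to0$ almost everywhere.
\end{proof}

\end{document}
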